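\documentclass[a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage{hyperref}

\title[Real loci of non-uniruled varieties]{Real loci of non-uniruled varieties with a fixed complex locus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\RP}{\mathbb{RP}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\ov}[1]{\overline{#1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\sig}{\sigma}
\newcommand{\fq}{\mathfrak{q}}
\renewcommand{\phi}{\varphi}

\begin{document}

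\begin{abstract}
The topology of the complex locus of a smooth projective real curve or surface leaves finitely many possibilities for the real locus. Koll\'ar showed that this fails for uniruled threefolds. We prove that it also fails for non-uniruled varieties, in every dimension $n\geq 3$. A single simply connected $6$-manifold underlies real threefolds of Kodaira dimension $2$ whose real loci are aspherical Seifert manifolds with infinitely many fundamental groups. A second construction gives varieties of general type, in every dimension $n\geq 6$, with diffeomorphic complex loci and infinitely many homotopy types of real loci. From dimension $7$ on, we obtain such examples in every non-negative Kodaira dimension.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Let $X$ be a smooth, geometrically irreducible, projective variety of dimension $n$ over $\R$, or \textit{real variety} for short. It amounts to a connected projective complex manifold $X(\C)$ together with an anti-holomorphic involution $\sig$, the real structure. We call $X(\C)$ the complex locus of $X$. The real locus $X(\R)$ is the set of fixed points of $\sig$, and it is a closed manifold of dimension $n$. The two are related by the Smith--Thom inequality
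$$\sum_i \dim H^i\big(X(\R);\Z/2\big)\ \leq\ \sum_i \dim H^i\big(X(\C);\Z/2\big),$$
which for curves is Harnack's bound. Only finitely many closed curves or surfaces have Betti numbers modulo $2$ below a given bound. So, when $n\leq 2$, the following question has a positive answer.

\begin{quote}
\textit{Does the smooth manifold $X(\C)$ determine the manifold $X(\R)$ up to finitely many possibilities?}
\end{quote}

\noindent Koll\'ar has shown that the answer is negative for $n=3$: there are real threefolds with diffeomorphic complex loci whose real loci are lens spaces with arbitrarily large fundamental group (\cite{Kollar_survey}). These threefolds are uniruled, that is, covered by rational curves. The question remains for all other varieties, in particular for those of non-negative Kodaira dimension $\kappa$, and to our knowledge it has been open there in every dimension $n\geq 3$. The purpose of this paper is to answer it.

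Let us place the question among the other finiteness problems of real algebraic geometry, which are surveyed in \cite{Kharlamov}. Real varieties embedded over $\R$ with bounded dimension and degree have finitely many real loci up to diffeomorphism, so a counterexample needs an unbounded family of varieties on one smooth manifold. Such families are known in complex geometry, from the work of Ruan and of R\u{a}sdeaconu for instance (\cite{Ruan}, \cite{Rasdeaconu}). The basic ones are products of a curve with homeomorphic surfaces, and product real structures on those give finitely many real loci, by the case $n\leq 2$. In another direction, Lesieutre and Dinh--Oguiso have found complex projective varieties with infinitely many real forms (\cite{Lesieutre}, \cite{DO}), but these forms are told apart by Galois cohomology and not by the topology of their real points. We prove the following.

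\begin{theorem}\label{main_result}~
\begin{enumerate}
\item There is a closed, simply connected, smooth $6$-manifold $W$ and, for all coprime odd integers $p,q\geq 3$, a real threefold $X_{p,q}$ such that:
\begin{enumerate}
\item $X_{p,q}$ has Kodaira dimension $2$;
\item $X_{p,q}(\C)$ is diffeomorphic to $W$;
\item $X_{p,q}(\R)$ is a connected, orientable, aspherical Seifert manifold, fibred over the sphere with four exceptional fibres of multiplicities $p,p,q,q$. Its fundamental group determines the set $\{p,q\}$.
\end{enumerate}
\item Let $\kappa$ be $0$ or $6$. There is a real sixfold $Y$ of Kodaira dimension $\kappa$, with $Y(\C)$ simply connected, and an infinite sequence of smooth real rational curves in $Y$, such that the blow-ups of $Y$ along these curves have:
\begin{enumerate}
\item diffeomorphic complex loci;
\item real loci of pairwise distinct homotopy types.
\end{enumerate}
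\item There is an infinite sequence of real fourfolds with nef canonical class, whose complex loci are diffeomorphic and whose real loci are pairwise non-diffeomorphic.
\end{enumerate}
\end{theorem}

\noindent Part (1) settles the question in the lowest possible dimension. Taking products with curves, we find that no assumption on the Kodaira dimension restores finiteness in general.

\begin{corollary}\label{all_dimensions}
Let $0\leq\kappa\leq n$ be integers satisfying one of the conditions
$$2\leq \kappa\leq n-1,\qquad \kappa=n\geq 6,\qquad n\geq 7.$$
Then there is an infinite sequence of real varieties of dimension $n$ and Kodaira dimension $\kappa$, with diffeomorphic complex loci and with real loci of pairwise distinct homotopy types. In particular, the complex locus determines the real locus up to finitely many possibilities among non-uniruled real varieties of dimension $n$ if and only if $n\leq 2$.
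\end{corollary}

\noindent The varieties $X_{p,q}$ are birational to elliptic threefolds, a class whose real loci Koll\'ar proposed to study in \cite{Kollar_MMP}. Their multiple fibres lie over pairs of conjugate curves, and the real points where conjugate curves cross give the exceptional fibres of the real locus. As in Dolgachev's surfaces, coprime multiplicities leave no trace in the homology of the complex locus, and a Kummer-type quotient removes the fundamental group. This is done in Section \ref{threefolds}. Part (2) occupies Section \ref{sixfolds}. There, $Y$ is a Hilbert scheme of three points on a surface, and the curves have classes in one orbit of a unipotent automorphism of the cohomology ring, while their real points wind more and more times around a fixed loop. Part (3) is a short consequence of known results on $4$-manifolds.

We do not decide the question for varieties of general type of dimension $3$, $4$ or $5$, nor for varieties with ample canonical class. We also say nothing about the related question of Laszlo and Viterbo on varieties of bounded complex degree (\cite{LV}, see also \cite{Kharlamov}).

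\section{Elliptic threefolds with a real structure}\label{threefolds}

Throughout this section, $p,q\geq 3$ are coprime odd integers and $N=pq$. Homology has integer coefficients unless otherwise stated, and $\PP^1$ stands for the Riemann sphere.

\subsection{A curve with dihedral symmetry}\label{dihedral_curve}

Let $C$ be the compact Riemann surface defined by
$$u^p=\frac{s-1}{s+1},\qquad v^q=\frac{s-2}{s+2}.$$
Since $p$ and $q$ are coprime, $s:C\to\PP^1$ is a connected cyclic cover with group $\mu_p\times\mu_q$, of which we fix a generator $g$. The ramification index is $p$ over $\pm1$ and $q$ over $\pm 2$, and there are no other branch points. So $C$ has genus $(p-1)(q-1)\geq 2$. The involution
$$\iota(s,u,v)=(-s,\,1/u,\,1/v)$$
satisfies $\iota g\iota=g^{-1}$. As $p$ and $q$ are odd, it has exactly two fixed points, namely $(0,-1,-1)$ and $(\infty,1,1)$. As $N$ is odd, every $g^k\iota$ is conjugate to $\iota$, so it also has two fixed points.

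Let $\D$ be the universal cover of $C$, and let $\Delta$ be the group of all lifts to $\D$ of elements of the dihedral group $\langle g,\iota\rangle$. The quotient orbifold $C/\langle g,\iota\rangle$ is a sphere with cone points of orders $2,2,p,q$, so
\begin{equation}\label{presentation}
\Delta=\langle\, \alpha,\beta,\gamma_1,\gamma_2\ \mid\ \alpha^2=\beta^2=\gamma_1^p=\gamma_2^q=\alpha\beta\gamma_1\gamma_2=1\,\rangle .
\end{equation}
We write $\rho:\Delta\to\langle g,\iota\rangle$ for the projection. The subgroup $\Delta^+=\rho^{-1}\langle g\rangle$ has index $2$ and is a Fuchsian group of signature $(0;p,p,q,q)$.

\begin{lemma}\label{unit}
If $h$ is a generator of $\langle g\rangle$, then $\Id-h_*$ is an automorphism of $H_1(C)$.
\end{lemma}

\begin{proof}
The curves $C/\mu_p$ and $C/\mu_q$ are rational, with coordinates $v$ and $u$. So a character of $\mu_p\times\mu_q$ that occurs in $H_1(C;\C)$ is non-trivial on both factors. The order $r$ of any eigenvalue of $h_*$ therefore has two distinct prime divisors. For such an $r$, the $r$-th cyclotomic polynomial takes the value $1$ at $1$. The characteristic polynomial of $h_*$ is a product of these polynomials, so $\det(\Id-h_*)=1$.
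\end{proof}

\subsection{Construction of the threefolds}

Let $\ov{C}$ be the surface $C$ with the opposite complex structure. The maps $g$ and $\iota$ are holomorphic on $\ov C$ as well. We let $\lambda=a+bi$ in $\Lambda=\Z+i\Z$ act on $C\times\ov{C}\times\C$ by
$$\lambda\cdot(x,y,z)=(g^{a+b}x,\ g^{a-b}y,\ z+\lambda),$$
and we set
$$V=(C\times\ov{C}\times\C)/\Lambda .$$
This is a bundle with fibre $C\times\ov C$ over the elliptic curve $E=\C/\Lambda$. It is the quotient of $C\times\ov C\times(\C/N\Lambda)$ by a free action of a finite group, so it is a smooth projective threefold of Kodaira dimension $2$. Consider the maps
$$\sig(x,y,z)=(y,\,x,\,\ov z),\qquad j(x,y,z)=\Big(\iota x,\ \iota y,\ \frac{Ni}{2}-z\Big).$$
They conjugate the action of $\lambda$ to those of $\ov\lambda$ and $-\lambda$ respectively, so they define involutions of $V$. The first is anti-holomorphic and the second is holomorphic. They commute on $V$, because $j\sig$ and $\sig j$ differ by the action of $Ni\in\Lambda$.

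As a smooth manifold, $V$ is a product of two mapping tori. For $D=C$ or $\ov C$ and a generator $h$ of $\langle g\rangle$, put
$$M(D,h)=(D\times\R)\big/\big((x,t)\sim(hx,t+1)\big),$$
with the involution $\tau[x,t]=[\iota x,-t]$. Only the fibres $t=0$ and $t=\frac12$ are preserved by $\tau$, which acts on them as $\iota$ and $h\iota$. So $\tau$ has four fixed points.

\begin{lemma}\label{product}
There is a diffeomorphism $V\simeq M(C,g^2)\times M(\ov C,g^{-1})$ that takes $j$ to $\tau\times\tau$. In particular, $j$ has exactly $16$ fixed points.
\end{lemma}

\begin{proof}
Write $N=2k+1$. The elements $\lambda_1=1+i$ and $\lambda_2=k+(k+1)i$ form a basis of $\Lambda$, and they act on $C\times\ov C$ as $(g^2,\Id)$ and $(\Id,g^{-1})$. Define real coordinates $t_1,t_2$ on $\C$ by
\begin{equation}\label{coordinates}
z=\frac{Ni}{4}+t_1\lambda_1+t_2\lambda_2 .
\end{equation}
Then $[x,y,z]\mapsto([x,t_1],[y,t_2])$ is the required map.
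\end{proof}

\noindent At an isolated fixed point, the differential of $j$ is $-\Id$. Let $b:\widetilde V\to V$ be the blow-up of the $16$ fixed points, with exceptional divisor $R$. The involution $j$ lifts to $\widetilde V$ and its fixed locus there is $R$, so the quotient $\widetilde V/j$ is a smooth projective threefold.

\begin{definition}
The real threefold $X_{p,q}$ is $\widetilde V/j$, with the real structure induced by $\sig$.
\end{definition}

\begin{proposition}\label{Kodaira}
The Kodaira dimension of $X_{p,q}$ is $2$.
\end{proposition}

\begin{proof}
The quotient map $r:\widetilde V\to X_{p,q}$ is a double cover ramified along $R$, so
$$r^*K_{X_{p,q}}+R=K_{\widetilde V}=b^*K_V+2R .$$
The Iitaka dimension of a divisor is unchanged by finite pullback, and that of $b^*K_V$ is unchanged by adding the effective exceptional divisor $R$. Hence $\kappa(X_{p,q})=\kappa(V)=2$.
\end{proof}

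\subsection{The real locus}

\begin{proposition}\label{Seifert}
The real locus of $X_{p,q}$ is diffeomorphic to $M(C,g)$. This is an orientable, aspherical Seifert manifold over the sphere with exceptional fibres of multiplicities $p,p,q,q$, and the quotient of its fundamental group by its centre is $\Delta^+$.
\end{proposition}

\begin{proof}
The real points of $V/j$ are the images of the points fixed by $\sig$ or by $j\sig$. The involution $j\sig$ covers the map $z\mapsto \frac{Ni}{2}-\ov z$ of $E$, which adds $\frac N2\notin\Z$ to the imaginary part. So $j\sig$ has no fixed point.

The fixed points of $\sig$ lie over the two circles $\mathrm{Im}\,z\equiv0$ and $\mathrm{Im}\,z\equiv\frac12$ of $E$, and $j$ exchanges these circles. It follows that no singular point of $V/j$ is real, and that $X_{p,q}(\R)$ is identified with the set of fixed points of $\sig$ over the first circle. For real $t$, the point $[x,y,t]$ is fixed exactly when $x=y$, and $1\in\Lambda$ sends $(x,x,t)$ to $(gx,gx,t+1)$. Thus $X_{p,q}(\R)\simeq M(C,g)$.

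The map $[x,t]\mapsto s(x)$ is a Seifert fibration with base orbifold $C/\langle g\rangle$, and $M(C,g)$ is orientable because $g$ preserves the orientation of $C$. The universal cover is $\D\times\R$, with deck group
$$\{(\delta,k)\in\Delta^+\times\Z\ :\ \rho(\delta)=g^k\}.$$
The projection of this group to $\Delta^+$ is onto and has central kernel. As $\Delta^+$ has trivial centre, that kernel is the whole centre.
\end{proof}

\subsection{The fundamental group of the complex locus}

We use the following theorem of Armstrong (\cite{Armstrong}). If a group $G$ acts properly discontinuously on a simply connected manifold, the fundamental group of the quotient is $G/H$, where $H$ is generated by the elements that have a fixed point.

\begin{proposition}\label{simply_connected}
The manifold $X_{p,q}(\C)$ is simply connected.
\end{proposition}

\begin{proof}
One passes from $V/j$ to $X_{p,q}(\C)$ by replacing $16$ cones with neighbourhoods of $\C\PP^2$ having the same connected boundaries. By van Kampen's theorem, it is enough to treat $V/j$.

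Let $I\subset\Delta$ be the set of conjugates of $\alpha$ and $\beta$. Its elements are involutions, lie outside $\Delta^+$, and have a fixed point in $\D$. Setting $\alpha=\beta=1$ in \eqref{presentation} gives the trivial group, since $p$ and $q$ are coprime. So $I$ generates $\Delta$, and the products of two elements of $I$ generate $\Delta^+$.

Now $V/j$ is the quotient of $\D\times\ov\D\times\C$ by the group $G$ of all lifts of $\Id_V$ and $j$. With $\lambda=a+bi\in\Lambda$, the elements of $G$ are the triples
\begin{align*}
&\big(\delta,\ \delta',\ z\mapsto z+\lambda\big) &&\text{with }\ \rho(\delta)=g^{a+b},\ \ \rho(\delta')=g^{a-b},\\
&\big(\delta,\ \delta',\ z\mapsto \tfrac{Ni}{2}-z+\lambda\big) &&\text{with }\ \rho(\delta)=g^{a+b}\iota,\ \ \rho(\delta')=g^{a-b}\iota .
\end{align*}
As $N$ is odd, $(a+b,a-b)$ takes all values in $(\Z/N)^2$. So the image of $G\to\Delta\times\Delta$ consists of the pairs whose entries are both in $\Delta^+$ or both outside $\Delta^+$.

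Every element of $G$ lying over $I\times I$ has a fixed point, because its third component is a half-turn of $\C$. The subgroup $H$ therefore contains a whole fibre of $G\to\Delta\times\Delta$, hence also the kernel. The image of $H$ contains $I\times I$, hence $(\delta_1\delta_2,1)$ and $(1,\delta_1\delta_2)$ for all $\delta_1,\delta_2\in I$, hence $\Delta^+\times\Delta^+$. So $H$ and $G$ have the same image, and $H=G$.
\end{proof}

\subsection{The diffeomorphism type of the complex locus}

We now compare all the $X_{p,q}(\C)$ with one threefold. Let $V_0=\PP^1\times\PP^1\times E$, with the involution
$$j_0(s,s',z)=\Big(-s,\,-s',\,\frac{Ni}{2}-z\Big),$$
and let $W$ be the quotient by $j_0$ of the blow-up of $V_0$ at the $16$ fixed points. A translation of $E$ conjugates $j_0$ to $(s,s',z)\mapsto(-s,-s',-z)$, so $W$ does not depend on $p$ and $q$.

\begin{lemma}\label{model}
The manifold $W$ is simply connected and has torsion-free homology.
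\end{lemma}

\begin{proof}
Write $\C(E)=\C(\xi,\eta)$, where $\eta^2$ is a cubic polynomial in $\xi$ and the involution fixes $\xi$ and changes the sign of $\eta$. Then $\C(W)=\C(\xi,\,s\eta,\,s'\eta)$, so $W$ is rational. It is therefore simply connected, and $H^3(W)$ is torsion-free (\cite{AM}, Proposition 1). By universal coefficients and Poincar\'e duality, all homology groups of $W$ are then torsion-free.
\end{proof}

\noindent The comparison map will be built from equivariant collapsing maps $C\to\PP^1$.

\begin{lemma}\label{collapse}
Let $D$ be a compact connected Riemann surface with a holomorphic involution $\iota'$ that has exactly two fixed points $x_0,x_\infty$. There is a continuous map $\phi:D\to\PP^1$ such that $\phi\circ\iota'=-\phi$, $\phi^{-1}(0)=\{x_0\}$, $\phi^{-1}(\infty)=\{x_\infty\}$, and $\phi$ is biholomorphic near $x_0$ and $x_\infty$. Any such map has degree $1$.
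\end{lemma}

\begin{proof}
On $B=D/\iota'$, choose disjoint coordinate discs centred at the two branch points, with coordinates $\zeta_0,\zeta_\infty$ and positively oriented boundaries $c_0,c_\infty$. Let $B^\circ$ be the complement of their interiors. In $H_1(B^\circ)$, the class $c_0$ is part of a basis and $c_\infty=-c_0$. The double cover is given by a homomorphism $w:H_1(B^\circ)\to\Z/2$ with $w(c_0)=1$, which therefore lifts to $\widetilde w:H_1(B^\circ)\to\Z$ with $\widetilde w(c_0)=1$.

Choose a map $B^\circ\to\C^*$ inducing $\widetilde w$. After a homotopy, it agrees with $\zeta_0$ on $c_0$ and with $1/\zeta_\infty$ on $c_\infty$, and we extend it over the discs by these formulae. Since $\widetilde w$ lifts $w$, the pullback to $D$ of the resulting map $B\to\PP^1$ has a continuous square root $\phi$ with $\phi\circ\iota'=-\phi$. This $\phi$ has the stated properties. Its degree can be read at the value $0$.
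\end{proof}

\begin{proposition}\label{comparison}
There is a continuous map $\Phi:V\to V_0$ such that:
\begin{enumerate}
\item $\Phi\circ j=j_0\circ\Phi$;
\item each fixed point of $j_0$ has a single preimage, and $\Phi$ is biholomorphic near that preimage;
\item $\Phi$ induces an isomorphism in homology.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $M=M(D,h)$ be one of the two factors in Lemma \ref{product}. Lemma \ref{collapse}, applied to $\iota$ and to $h\iota$, gives maps $\phi_0,\phi_{1/2}:D\to\PP^1$ of degree $1$. By Hopf's theorem they are joined by a homotopy $(\phi_t)_{0\leq t\leq 1/2}$, which we take to be stationary near both ends. For $-\frac12\leq t\leq 0$, put $\phi_t(x)=-\phi_{-t}(\iota x)$. The two definitions agree at $t=0$, and
$$\phi_{-1/2}(x)=-\phi_{1/2}(\iota x)=\phi_{1/2}(hx).$$
So $f[x,t]=(\phi_t(x),t)$ defines a map
$$f:M\longrightarrow\PP^1\times\R/\Z$$
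over the circle, which intertwines $\tau$ and $(s,t)\mapsto(-s,-t)$. Each of the four points of $\{0,\infty\}\times\{0,\frac12\}$ has a single preimage. Near that preimage, the first component of $f$ is independent of $t$ and biholomorphic in $x$.

The map $f$ is a homology isomorphism. Indeed, in the spectral sequence of $M\to\R/\Z$, the row $H_*(\R/\Z;H_1(D))$ consists of the kernel and cokernel of $\Id-h_*$, which vanish by Lemma \ref{unit}. On the other two rows, $f$ is an isomorphism because it has degree $1$ on the fibres.

Let $\Phi$ be the product of the two maps $f$, where $(\R/\Z)^2$ is identified with $E$ by \eqref{coordinates}. Property (1) is clear, and (3) follows from the K\"unneth formula. Near the preimage of a fixed point of $j_0$, the map $\Phi$ has the form $(x,y,z)\mapsto(\phi(x),\phi'(y),z)$, with $\phi$ and $\phi'$ local biholomorphisms on $C$ and $\ov C$. This gives (2).
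\end{proof}

\noindent To conclude, we need the classification of simply connected $6$-manifolds.

\begin{theorem}[Wall \cite{Wall6}, Jupp \cite{Jupp}]\label{Wall_Jupp}
Two closed, oriented, simply connected, smooth $6$-manifolds with torsion-free homology are diffeomorphic if they have the same third Betti number and there is an isomorphism between their second cohomology groups that preserves the cubic form, the class $w_2$, and the linear form defined by $p_1$.
\end{theorem}

\begin{proposition}\label{diffeo_type}
The manifold $X_{p,q}(\C)$ is diffeomorphic to $W$.
\end{proposition}

\begin{proof}
Write $X=X_{p,q}(\C)$. By Proposition \ref{comparison} and the compactness of $V$, the fixed set of $j_0$ has an invariant neighbourhood $B_0$, made of $16$ small balls, such that $\Phi$ maps $B=\Phi^{-1}(B_0)$ biholomorphically onto $B_0$. Let $U\subset V$ and $U_0\subset V_0$ be the complements of the fixed sets, so that $U=\Phi^{-1}(U_0)$. Then $X$ is the union of the open sets $U/j$ and $b^{-1}(B)/j$, and there is a similar cover of $W$. The map $\Phi$ induces a continuous map $\Psi:X\to W$ that respects these covers and is biholomorphic on the second open set. In particular, $\Psi$ has degree $1$.

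By excision, $\Phi$ induces an isomorphism $H_*(V,U)\to H_*(V_0,U_0)$. By the five lemma, it induces an isomorphism $H_*(U)\to H_*(U_0)$. The involutions act freely on $U$ and $U_0$, so the Cartan--Leray spectral sequence shows that $H_*(U/j)\to H_*(U_0/j_0)$ is an isomorphism. The Mayer--Vietoris sequence now shows that $\Psi$ is a homology isomorphism. Both $X$ and $W$ are simply connected (Proposition \ref{simply_connected} and Lemma \ref{model}), so $\Psi$ is a homotopy equivalence. It follows that $X$ has torsion-free homology and that $\Psi$ preserves $b_3$, the cubic form and $w_2$.

It remains to show that $d=p_1(X)-\Psi^*p_1(W)$ vanishes, and we may use rational coefficients. The class $d$ is zero on $b^{-1}(B)/j$, where $\Psi$ is a diffeomorphism. The manifolds $V$ and $V_0$ are products of two orientable $3$-manifolds, so they are parallelisable. Hence the pullback of $d$ to $U$ is zero, and so is its restriction to $U/j$. The intersection of the two open sets has the homotopy type of $16$ copies of $\RP^5$, and $H^3(\RP^5;\Q)=0$. By Mayer--Vietoris, $d=0$. Theorem \ref{Wall_Jupp} applies.
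\end{proof}

\section{Rational curves in Hilbert schemes of points}\label{sixfolds}

We treat the two cases of Theorem \ref{main_result}(2) together, by means of a parameter $\eps\in\{0,1\}$. The Kodaira dimension will be $6\eps$.

\subsection{Two real surfaces}

\begin{proposition}\label{surfaces}
There is a real surface $S_0$ containing an irreducible real curve $\Gamma$ such that:
\begin{enumerate}
\item $S_0(\C)$ is simply connected, and $K_{S_0}$ is trivial if $\eps=0$ and ample if $\eps=1$;
\item $\Gamma^2=K_{S_0}\cdot\Gamma=\eps$;
\item the normalisation of $\Gamma$ is an immersion $\nu:\PP^1\to S_0$, defined over $\R$ and injective on $\RP^1$;
\item $S_0(\R)$ has at least three connected components.
\end{enumerate}
\end{proposition}

\begin{proof}
We compactify the affine surface
\begin{equation}\label{equation}
z^2=y\,(y^{1+\eps}+1)^2+x\,A(x,y),
\end{equation}
where $A$ is a real polynomial, and we let $\Gamma$ be the closure of the curve $x=0$.

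If $\eps=0$, we allow $A$ to have bidegree at most $(3,4)$, and $S_0$ is the double cover of $\PP^1\times\PP^1$ branched along the curve of bidegree $(4,4)$ defined by the right-hand side. As $A$ varies, the base points of these curves are $(0,0)$, $(0,\infty)$ and $(0,-1)$. The curve is smooth at the first two, and at the third when $A(0,-1)\neq0$. By Bertini's theorem, $S_0$ is a K3 surface for general $A$. The curve $\Gamma$ is a fibre of the map $x$, so $\Gamma^2=0$.

If $\eps=1$, we give $x,y,z$ the weights $1,2,5$ and allow $A$ to have weighted degree at most $9$. Homogenising with a variable $x_0$ of weight $1$ gives a hypersurface $S_0$ of degree $10$ in $\PP(1,1,2,5)$. For general $A$, its affine cone is smooth outside the origin. This follows from Bertini's theorem where $x\neq0$. On $x=0$, the only candidates for singular points have $z=0$ and $y=\pm ix_0^2$, and they are smooth when $A(0,\pm i)\neq0$. The group $\C^*$ acts freely on the punctured cone, because the latter misses the $y$-axis and the $z$-axis. So $S_0$ is smooth. It is the quotient by a circle of the link of an isolated hypersurface singularity in $\C^4$, and this link is simply connected (\cite{Milnor}, Theorem 5.2), so $S_0(\C)$ is too. By adjunction, $K_{S_0}=\mathcal O(1)$ is ample with $K_{S_0}^2=1$, and $\Gamma\in|K_{S_0}|$.

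In both cases, $\Gamma$ is smooth at its point at infinity, and its normalisation is
$$\nu(w)=\big(0,\ w^2,\ w\,(w^{2+2\eps}+1)\big).$$
This is an immersion, and it is injective on real points because $w^{2+2\eps}+1>0$.

To obtain (4), let $P=(x-1)^2+(y^2-1)^2$. The set $\{P\leq\frac12\}\subset\R^2$ lies in the half-plane $x>0$ and is the union of two disjoint compact pieces, containing $(1,1)$ and $(1,-1)$ respectively. Take $A=c\,(\frac14-P)$ with $c$ large. The right-hand side of \eqref{equation} is then positive at $(1,\pm1)$ and negative on $\{P=\frac12\}$. These conditions are open, so we may perturb $A$ to a general real polynomial. The real points over the two pieces then form two non-empty, open and closed subsets of $S_0(\R)$, both disjoint from $\nu(\RP^1)$.
\end{proof}

\noindent Choose real points $p_1,\dots,p_4$ of $S_0$ outside $\Gamma$ as follows. The points $p_3$ and $p_4$ are distinct and lie on the component of $S_0(\R)$ that contains the circle $\nu(\RP^1)$. If that circle separates the component, they lie on different sides. The points $p_1$ and $p_2$ lie on two further components, distinct from each other. Let $S$ be the blow-up of $S_0$ at these four points, with exceptional curves $L_1,\dots,L_4$. We keep the notation $\Gamma$ and $\nu$ on $S$.

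Let $\Sigma_0,\Sigma_1,\Sigma_2$ be the components of $S(\R)$ containing $\nu(\RP^1)$, $L_1(\R)$ and $L_2(\R)$, and let $a\in\pi_1(\Sigma_0)$ be the class of $\nu(\RP^1)$.

\begin{lemma}\label{infinite_order}
The group $\pi_1(\Sigma_0)$ is residually finite, and $a$ has infinite order.
\end{lemma}

\begin{proof}
The surface $\Sigma_0$ is obtained from a closed surface by two real blow-ups, so $\chi(\Sigma_0)\leq0$. Its fundamental group is thus torsion-free, and it is residually finite like every surface group. Each component of the complement of the embedded circle $\nu(\RP^1)$ contains a M\"obius band, so this circle bounds no disc. Hence $a\neq1$.
\end{proof}

\subsection{The curves and their blow-ups}

Let $Y=S^{[3]}$ be the Hilbert scheme of subschemes of length $3$ of $S$. It is a real variety of dimension $6$, birational to $S_0^{[3]}$. The canonical bundle of $S_0^{[3]}$ is the pullback, under the Hilbert--Chow morphism, of the line bundle induced by $K_{S_0}$ on the symmetric product. It is trivial if $\eps=0$, and nef and big if $\eps=1$. So $\kappa(Y)=6\eps$.

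The curves $\Gamma$, $L_1$ and $L_2$ are pairwise disjoint, so $\Gamma\times L_1\times L_2$ embeds in the open subset of $Y$ that parametrises reduced subschemes. Identify $L_1$ and $L_2$ with $\PP^1$ over $\R$. For an even integer $m\geq2$, let $r_m$ be the real rational function of degree $m$ such that $r_m(\tan t)=\tan(mt)$. It restricts to an unramified covering of degree $m$ of $\RP^1$. Put $d=m$ if $\eps=1$ and $d=2$ if $\eps=0$, and define
$$\psi_m:\PP^1\longrightarrow\Gamma\times L_1\times L_2\subset Y,\qquad u\longmapsto\big(\nu(r_m(u)),\ u^{d}+u,\ u^2\big).$$

\begin{lemma}
The map $\psi_m$ is a closed embedding, defined over $\R$.
\end{lemma}

\begin{proof}
Since $d$ is even, $u$ is a polynomial in the last two components, so $\psi_m$ is an injective immersion on the affine line. The point $\infty$ is the only one where $u^2=\infty$. At that point $r_m$ is unramified, so the first component is an immersion.
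\end{proof}

\begin{definition}
The real sixfold $Y_m$ is the blow-up of $Y$ along the smooth rational curve $Z_m=\psi_m(\PP^1)$.
\end{definition}

\subsection{The complex loci}

The next statement gathers what we need about the cohomology of Hilbert schemes. We write $\fq_k(\alpha)$ for the Nakajima creation operators and $\mathbf 1$ for the vacuum vector.

\begin{theorem}\label{Hilbert}
Let $S$ be a simply connected, smooth, complex projective surface, and let $n\geq2$.
\begin{enumerate}
\item The manifold $S^{[n]}$ is simply connected {\rm(\cite{Beauville})}, and its integral cohomology is torsion-free {\rm(\cite{Totaro})}.
\item The monomials $\fq_{k_1}(\alpha_1)\cdots\fq_{k_l}(\alpha_l)\mathbf 1$ identify $\bigoplus_{r\geq0} H^*(S^{[r]};\Q)$ with the symmetric algebra on $\bigoplus_{k\geq1}H^*(S;\Q)$ {\rm(\cite{Nakajima}, \cite{Grojnowski})}.
\item Let $T$ be a graded ring automorphism of $H^*(S;\Q)$ that is the identity on $H^4$ and fixes $K_S$. Let $T^{[n]}$ be the linear automorphism of $H^*(S^{[n]};\Q)$ obtained by applying $T$ to each $\alpha_i$ in a monomial. Then $T^{[n]}$ is a graded ring automorphism {\rm(\cite{LQW})}, and it fixes the Chern classes of $S^{[n]}$ {\rm(\cite{BNW})}.
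\end{enumerate}
\end{theorem}

\noindent Part (3) restates the universality theorems of the two papers cited. They express products of monomials, and Chern classes, by formulae that involve only the cup product of $S$, push-forwards along diagonals, and the classes $c_1(S)$ and $c_2(S)$. All of these are preserved by $T$.

By (2), the space $H^2(Y(\C);\Q)$ is spanned by the class $\delta$ of the divisor of non-reduced subschemes, together with the classes $\mu(\alpha)$ induced by $\sum_i\mathrm{pr}_i^*\alpha$ on $S^3$, for $\alpha\in H^2(S(\C);\Q)$. Up to universal non-zero constants, these are $\fq_2(1)\fq_1(1)\mathbf 1$ and $\fq_1(\alpha)\fq_1(1)^2\mathbf 1$. Thus
\begin{equation}\label{degree_two}
T^{[3]}\delta=\delta,\qquad T^{[3]}\mu(\alpha)=\mu(T\alpha).
\end{equation}
Moreover, $T^{[3]}$ is the identity in top degree.

\begin{proposition}\label{same_ring}
There is an even integer $m_1\geq2$ such that, for any two positive multiples $m,m'$ of $m_1$, there is an isomorphism of graded rings
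$$H^*(Y_m(\C);\Z)\simeq H^*(Y_{m'}(\C);\Z)$$
that preserves the Chern classes.
\end{proposition}

\begin{proof}
By construction,
\begin{equation}\label{curve_class}
\delta\cdot Z_m=0,\qquad \mu(\alpha)\cdot Z_m=\alpha\cdot\gamma_m,\qquad\text{where }\ \gamma_m=m\Gamma+dL_1+2L_2 .
\end{equation}
In $H^2(S(\C);\Q)$, put $f=\Gamma+\eps L_1$ and $v=L_3-L_2$. Then $\gamma_{m+2}=\gamma_m+2f$. From $K_S=K_{S_0}+L_1+\dots+L_4$ and Proposition \ref{surfaces}(2), one finds
$$f\cdot f=f\cdot v=f\cdot K_S=f\cdot\gamma_m=0,\qquad v\cdot K_S=0,\qquad v\cdot\gamma_m=2 .$$
The endomorphism
$$\theta(\alpha)=(\alpha\cdot v)\,f-(\alpha\cdot f)\,v$$
is skew for the intersection form and satisfies $\theta^3=0$. So $T=\exp\theta$ is a unipotent isometry, known as an Eichler transvection. As $\theta(K_S)=\theta(f)=0$ and $\theta(\gamma_m)=2f$, we have
$$T(K_S)=K_S,\qquad T(\gamma_m)=\gamma_{m+2}.$$
Extend $T$ by the identity on $H^0$ and $H^4$. Then $T^{[3]}$ is a unipotent automorphism of $H^*(Y(\C);\Q)$. The entries of its $k$-th power, in an integral basis, are polynomials in $k$ with rational coefficients. So there is a $k_1\geq1$ such that the lattice $H^*(Y(\C);\Z)$ is preserved by the $k$-th power for all $k\in k_1\Z$. Set $m_1=2k_1$.

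Let $m,m'$ be positive multiples of $m_1$, and let $\Theta$ be the power of $T^{[3]}$ with exponent $(m'-m)/2$. By Theorem \ref{Hilbert}, $\Theta$ is a ring automorphism of $H^*(Y(\C);\Z)$ that fixes the Chern classes and the orientation class. By \eqref{degree_two} and \eqref{curve_class},
$$\psi_{m'}^*\circ\Theta=\psi_m^*\ :\ H^*(Y(\C);\Z)\longrightarrow H^*(\PP^1;\Z).$$
Poincar\'e duality then gives $\Theta\circ(\psi_m)_*=(\psi_{m'})_*$. Since $\Theta$ fixes $c_1(Y)$, the normal bundles of $Z_m$ and $Z_{m'}$ have the same degree.

Now the cohomology ring and the Chern classes of a blow-up are determined by those of the ambient manifold and of the centre, the restriction and Gysin maps, and the Chern classes of the normal bundle (\cite{GriffithsHarris}, Section 4.6, and \cite{Fulton}, Section 15.4). These data correspond under $\Theta$, and the proposition follows.
\end{proof}

\noindent We shall combine this with the following finiteness theorem.

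\begin{theorem}[Sullivan, \cite{Sullivan}, Section 12]\label{Sullivan}
The diffeomorphism type of a simply connected, compact K\"ahler manifold of complex dimension at least $3$ is determined, up to finitely many possibilities, by its integral cohomology ring together with its rational Pontryagin classes.
\end{theorem}

\subsection{The real loci}

The map $\Sigma_0\times\Sigma_1\times\Sigma_2\to Y(\R)$ is an injective local diffeomorphism from a closed connected manifold, so its image is a connected component $F$ of $Y(\R)$. Put $\Pi=\pi_1(F)$. We view $a$ as an element of the first factor of $\Pi=\pi_1(\Sigma_0)\times\pi_1(\Sigma_1)\times\pi_1(\Sigma_2)$.

\begin{proposition}\label{real_blow_up}
The real locus $Y_m(\R)$ is the disjoint union of $Y(\R)\setminus F$ and of a connected manifold with fundamental group
$$G_m=\big\langle\,\Pi,\ t\ \mid\ t^2=1,\ \ ta^m=a^mt\,\big\rangle .$$
\end{proposition}

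\begin{proof}
The circle $Z_m(\R)=\psi_m(\RP^1)$ lies in $F$. The self-maps $u^d+u$ and $u^2$ of $\RP^1$ are not onto, so they are null-homotopic. The circle therefore represents $a^m\in\Pi$.

The manifold $Y_m(\R)$ is the real blow-up of $Y(\R)$ along this circle, which has codimension $5$. The complement in $F$ of a tubular neighbourhood has fundamental group $\Pi$. Its boundary is an $S^4$-bundle over the circle, whose fundamental group is infinite cyclic, with a generator that maps to $a^m$. The blow-up glues in the mapping cylinder of the projection to the associated $\RP^4$-bundle. The fundamental group of that bundle is an extension of $\Z$ by $\Z/2$, so it is the direct product of $\Z/2$ and the fundamental group of the boundary. Van Kampen's theorem gives the presentation.
\end{proof}

\begin{proposition}\label{distinct_groups}
For every even $m_1\geq2$, there is an infinite sequence $m_1,m_2,\dots$ of positive integers, each dividing the next, such that, for every $r\geq0$, the groups $G_{m_k}\times\Z^r$ are pairwise non-isomorphic.
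\end{proposition}

\begin{proof}
Let $Q$ be a finite group. If $m$ divides $m'$, then $G_m$ is a quotient of $G_{m'}$, which gives an inclusion of finite sets
\begin{equation}\label{inclusion}
\Hom(G_m\times\Z^r,Q)\ \subset\ \Hom(G_{m'}\times\Z^r,Q).
\end{equation}
Suppose that $m_k$ has been chosen. By Lemma \ref{infinite_order}, there is a homomorphism $\chi$ from $\Pi$ to a finite group $H$ with $\chi(a^{m_k})\neq1$. Put $m_{k+1}=m_k|H|$. Let $Q_k=(\Z/2)^H\rtimes H$, where $H$ acts by translation, and let $t_0\in(\Z/2)^H$ be the characteristic function of $1\in H$. The only element of $H$ that commutes with $t_0$ is the identity. So $\chi$, the assignment $t\mapsto t_0$ and the trivial map on $\Z^r$ define a homomorphism $G_{m_{k+1}}\times\Z^r\to Q_k$ that does not factor through $G_{m_k}\times\Z^r$.

It follows that \eqref{inclusion} is strict for $Q=Q_k$, $m=m_k$ and $m'=m_l$, whenever $l>k$. The two groups have different numbers of homomorphisms to $Q_k$, so they are not isomorphic.
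\end{proof}

\section{Real loci with a given complex locus}

It remains to assemble the results of the two previous sections.

\begin{proof}[Proof of Theorem \ref{main_result}]~
\begin{enumerate}
\item Assertions (a) and (b) are Propositions \ref{Kodaira} and \ref{diffeo_type}, and $W$ is simply connected by Lemma \ref{model}. Proposition \ref{Seifert} describes the real locus and shows that its fundamental group determines $\Delta^+$. The maximal finite subgroups of $\Delta^+$ have orders $p$ and $q$, so this group determines $\{p,q\}$.

\item Take $\eps=\kappa/6$, the integer $m_1$ of Proposition \ref{same_ring}, and the sequence $(m_k)$ of Proposition \ref{distinct_groups}. The manifolds $Y_{m_k}(\C)$ are projective and simply connected, and their integral cohomology rings are isomorphic by maps that preserve the Pontryagin classes. By Theorem \ref{Sullivan}, they fall into finitely many diffeomorphism types. After passing to a subsequence, they are all diffeomorphic.

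A homotopy equivalence $Y_{m_k}(\R)\to Y_{m_l}(\R)$ would match the two finite lists of fundamental groups of components, with multiplicities. By Proposition \ref{real_blow_up}, these lists have all entries in common except $G_{m_k}$ and $G_{m_l}$. So these two groups would be isomorphic, which forces $k=l$.

\item Let $D_q$ be a Dolgachev surface with multiple fibres of multiplicities $2$ and $q$, where $q\geq3$ is odd. It is a simply connected projective surface with nef canonical class and with odd intersection form of signature $(1,9)$. These surfaces represent infinitely many diffeomorphism types (\cite{FM}, \cite{OV}), and they are pairwise $h$-cobordant (\cite{Wall4}). As in \cite{Ruan}, we multiply the $h$-cobordisms by a simply connected manifold and apply the $h$-cobordism theorem. Doing so one factor at a time shows that the products $D_q\times\ov{D_q}$ are all diffeomorphic. They have nef canonical class, and the exchange of the two factors is a real structure whose real locus is diffeomorphic to $D_q$.\qedhere
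\end{enumerate}
\end{proof}

\begin{proof}[Proof of Corollary \ref{all_dimensions}]
The real curves $y^2=x^3+x$ and $y^2=x^5+x$ have genus $1$ and $2$, and the real locus of each is a circle. Multiplying a real variety by $r$ such curves, $l$ of which have genus $2$, adds $r$ to the dimension and $l$ to the Kodaira dimension, and it multiplies the real locus by $(S^1)^r$.

Starting from the threefolds $X_{p,q}$, we obtain all pairs $(n,\kappa)$ with $2\leq\kappa\leq n-1$. The fundamental group of the real locus, modulo its centre, is still $\Delta^+$. Starting from the sixfolds $Y_{m_k}$, we obtain $\kappa=n$ and $0\leq\kappa\leq n-6$ for all $n\geq6$. The real loci remain distinct, by Proposition \ref{distinct_groups} and the argument given for Theorem \ref{main_result}(2). When $n\geq7$, these cases cover all of $0\leq\kappa\leq n$.

Finally, a variety of non-negative Kodaira dimension is not uniruled, so the case $\kappa=2$ disproves finiteness among non-uniruled varieties for every $n\geq3$. For $n\leq2$, finiteness follows from the Smith--Thom inequality.
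\end{proof}

\end{document}
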